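\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\mech}{\mathcal{M}}
\newcommand{\SD}{\mathcal{S}}
\newcommand{\menu}{\mathrm{Menu}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\mms}{\mathrm{maximin}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\beats}[2]{\mathrel{\triangleright_{#1}^{#2}}}

\title{Truthfulness Precludes Fairness\\ for Subadditive Dichotomous Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mechanisms without money that allocate indivisible items to agents with \emph{dichotomous} valuations, those in which every marginal value is $0$ or $1$. If the valuations are submodular, one deterministic mechanism is known to be truthful, efficient and fair. We prove that if they are only subadditive, no approximation of this result survives. With sufficiently many items, every deterministic truthful mechanism has an instance in which an agent with an arbitrarily large maximin share receives value at most~$1$. This holds for any number $n\ge2$ of agents, even if items may be discarded and computation is unlimited. It assumes neither neutrality nor non-bossiness, and it tolerates small violations of truthfulness. Hence no such mechanism approximates the maximin share or the Nash social welfare within any factor that depends only on $n$. The result is tight: one agent can be guaranteed her full maximin share, and every other agent with a positive share can be guaranteed value~$1$.

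For the intermediate class of XOS dichotomous valuations, we show that truthfulness and Pareto optimality together force a mechanism, even a randomized one, to sometimes give value $0$ to an agent with an arbitrarily large share.
\end{abstract}

\section{Introduction}

When indivisible items are divided without payments, truthfulness and fairness are hard to reconcile. The best known exception is the domain of dichotomous valuations, in which adding an item to a bundle raises its value by either $0$ or $1$. Babaioff, Ezra and Feige~\cite{BEF} showed that if these valuations are submodular, then a deterministic truthful mechanism maximizes welfare, maximizes Nash social welfare (NSW), and is envy-free up to any item.

They asked how far up the complement-free hierarchy of~\cite{LLN} (submodular, XOS, subadditive) a deterministic truthful mechanism can retain good efficiency and fairness. They proved that exact welfare maximization fails for XOS valuations, and that some constant factors of welfare and of NSW must be lost there. This left room for a mechanism that is truthful and approximately fair on the entire hierarchy.

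There were reasons to hope for one. Allocations giving every subadditive agent a constant fraction of her maximin share are now known to exist~\cite{Sub1,Sub2}. The classical impossibility proofs for truthful mechanisms use items of widely different values, which dichotomous valuations do not have. They also require that all items be allocated~\cite{ABCM}, or that the mechanism be neutral and non-bossy~\cite{BM}, whereas the mechanism of~\cite{BEF} discards items. In this work we show that no such mechanism exists.

\subsection{Our Contribution and Techniques}

There are $n\ge 2$ agents and a set $M$ of $m$ items. A mechanism may leave items unallocated. It is \emph{$\epsilon$-truthful} if no misreport multiplies the value of an agent by more than $1+\epsilon$, so truthful mechanisms are the $0$-truthful ones. Full definitions are in Section~\ref{sec:model}.

We consider a very weak fairness requirement: \emph{an agent whose value for $M$ is large enough should receive value at least~$2$.} Our main result is that a truthful mechanism cannot promise this to even two of the agents.

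\begin{theorem}\label{thm:main}
For every integer $q\ge 2$ there is an integer $m_0$ with the following property. Let $n\ge2$, $m\ge m_0$ and $0\le\epsilon<\frac1{2q^4+2}$, and let $\mech$ be a deterministic $\epsilon$-truthful mechanism for subadditive dichotomous valuations. Fix any two agents, and any reports of the remaining agents. Then the two agents have subadditive dichotomous valuations under which
\begin{enumerate}
\item each of them values $M$ at least at $q$, and so has maximin share at least $\lfloor q/n\rfloor$; and
\item one of them receives from $\mech$ a bundle of value at most $1$.
\end{enumerate}
\end{theorem}

The theorem excludes share-based, welfare-based and envy-based guarantees alike.

\begin{corollary}\label{cor:main}
Fix $n\ge2$, $\alpha\in(0,1]$ and an integer $k\ge0$. If $m$ is sufficiently large, then no deterministic truthful mechanism for subadditive dichotomous valuations has even one of the following properties.
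\begin{enumerate}
\item It always gives every agent an $\alpha$-fraction of her maximin share.
\item It always obtains an $\alpha$-fraction of the maximum NSW.
\item It is always $\alpha$-envy-free up to $k$ items, where the unallocated items count as one more bundle that agents may envy.
\end{enumerate}
\end{corollary}

Neither the number of agents (two) nor the value ($1$) in Theorem~\ref{thm:main} can be improved.

\begin{proposition}\label{pro:tight}
For subadditive dichotomous valuations there is a deterministic truthful mechanism that gives one designated agent at least her maximin share, and gives value $1$ to every other agent whose maximin share is positive.
\end{proposition}

This mechanism lets each of the other agents pick one item, and hands the rest to the designated agent. Thus, as far as guarantees that are independent of $m$ are concerned, nothing improves on this nearly dictatorial rule.

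For XOS valuations we prove a simpler impossibility, which needs an efficiency assumption but covers randomized mechanisms. Compared with the XOS result of~\cite{BEF}, it weakens welfare maximization to Pareto optimality and adds a minimal fairness requirement.

\begin{theorem}\label{thm:xos}
Let $n\ge2$, $q\ge1$ and $m\ge 3q-2$. For XOS dichotomous valuations, no mechanism is truthful in expectation, always outputs a Pareto optimal allocation, and always gives positive value to every agent who values $M$ at least at $q$.
\end{theorem}

\paragraph{Techniques.} The proof of Theorem~\ref{thm:main} does not characterize truthful mechanisms. It works with the \emph{menu} of an agent, the family of bundles that she can obtain given the reports of the others, and has three steps.

The first step builds a valuation out of the menu itself: the value of a set is the number of menu bundles needed to cover it. This valuation is subadditive and dichotomous, and every obtainable bundle is worth at most $1$ under it. So the fairness requirement forces $M$ to be covered by fewer than $q$ menu bundles and single items. In other words, whatever her opponent reports, the items can be colored with $q$ colors so that the agent can obtain any monochromatic set of two or more items.

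The second step introduces \emph{chain valuations}, under which an agent wants as large a member as possible of a chain $T_1\subset\dots\subset T_L$. If each of two such agents can obtain the $a$-th set of her own chain, then these two sets must be nearly disjoint.

The third step produces two such sets with a large overlap. The difficulty is circularity: each chain has to fit a coloring that the mechanism chooses after seeing the other chain. Ramsey's theorem lets us fit the two colorings separately, provided that both fits have the same order type. We then construct a chain, and use it together with its mirror image, so that a common order type exists whatever the two colorings are.

\paragraph{Scope.} Our results are negative, and they fall short of a complete picture in three respects. Theorem~\ref{thm:main} does not apply to truthful-in-expectation mechanisms. Its proof uses valuations that are not XOS, so it does not exclude approximate guarantees for XOS valuations once Pareto optimality is dropped. Finally, $m_0$ is a Ramsey number, so we obtain no practical bound on the number of items at which fairness breaks down.

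\subsection{Related Work}

\paragraph{Dichotomous valuations.} Besides~\cite{BEF}, truthful and fair mechanisms were studied by Halpern et al.~\cite{HPPS} for the additive case and by Barman and Verma~\cite{BV22} for the submodular case. Suksompong and Teh~\cite{ST} showed that one particular rule, maximizing NSW, is manipulable for XOS dichotomous valuations. Barman and Verma~\cite{BV21} studied the approximation of NSW without incentives. They gave a constant-factor algorithm for XOS dichotomous valuations, and a value-query lower bound for subadditive dichotomous valuations. Our lower bound is due to incentives alone.

\paragraph{Deterministic mechanisms.} The closest earlier results concern unrestricted additive valuations. Amanatidis et al.~\cite{ABCM} characterized the truthful mechanisms for two agents that allocate all items, and deduced that these give only an $O(1/m)$-fraction of the maximin share. Babaioff and Manaker Morag~\cite{BM} obtained a similar bound for any number of agents, with discarding allowed, for mechanisms that are neutral and non-bossy. They asked for impossibility results under fewer assumptions. Theorem~\ref{thm:main} needs none of these assumptions, and it carries over to every class containing the subadditive dichotomous valuations. It does not cover the additive class. Conversely, the hard instances of~\cite{ABCM,BM} are not dichotomous, and for additive dichotomous valuations the full maximin share is truthfully attainable~\cite{BEF,HPPS}.

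\paragraph{Randomized mechanisms.} For additive valuations, truthful-in-expectation mechanisms can guarantee ex-post an $\Omega(1/\log n)$-fraction of the maximin share~\cite{BFM}, and even a constant fraction~\cite{MTW}. Limitations of truthful maximin share approximation are studied by Babaioff and Frosh~\cite{BFr}.

\paragraph{Tools.} Reasoning about menus, also called option sets, is standard in the study of strategyproofness~\cite{BP}. Covering numbers are a standard example of subadditive functions that are far from XOS~\cite{Feige}; here we apply them to the menu of the mechanism. The use of Ramsey's theorem to make an arbitrary procedure order-invariant goes back to Yao~\cite{Yao} and Naor and Stockmeyer~\cite{NS}. A Ramsey argument also appears in a recent lower bound for auctions with interdependent values~\cite{Feldman}.

\section{Model and Preliminaries}\label{sec:model}

The set of agents is $[n]=\{1,\dots,n\}$. The set of items is $M=[m]$, with its natural order. Agent $i$ has a private valuation $f_i$ defined on the subsets of $M$.

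\subsection{Valuations}

\begin{itemize}
\item A valuation $f$ is \emph{dichotomous} if $f(\emptyset)=0$ and $f(S\cup\{e\})-f(S)\in\{0,1\}$ for every set $S$ and item $e$.
\item It is \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$ for all sets $S,T$.
\item It is \emph{XOS} if it is a pointwise maximum of nonnegative additive functions.
\end{itemize}
We write $\SD$ for the class of subadditive dichotomous valuations. Every dichotomous valuation is monotone and integer valued, and satisfies
\begin{equation}\label{eq:lip}
f(S\cup T)\le f(S)+|T|\qquad\text{for all } S,T\subseteq M .
\end{equation}

\subsection{Allocations and Mechanisms}

An \emph{allocation} is a tuple $A=(A_1,\dots,A_n)$ of disjoint subsets of $M$, whose union need not be $M$. It is \emph{Pareto optimal} if no allocation is at least as good for all agents and better for one of them.

A deterministic \emph{mechanism} $\mech$ maps each profile of valuations from a given class to an allocation. It is \emph{$\epsilon$-truthful} if
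\[
(1+\epsilon)\, f_i\big(\mech(f_i,f_{-i})_i\big)\ \ge\ f_i\big(\mech(g,f_{-i})_i\big)
\]
for every agent $i$, every profile $f$ and every alternative report $g$ in the class. It is \emph{truthful} if this holds with $\epsilon=0$. A randomized mechanism is \emph{truthful in expectation} if the same inequality, with $\epsilon=0$, holds for expected values.

\subsection{Fairness}

\begin{enumerate}
\item The \emph{maximin share}~\cite{Budish} $\mms(f)$ is the largest $t$ such that $M$ can be partitioned into $n$ bundles, each of value at least $t$ under $f$.
\item The \emph{NSW} of an allocation $A$ is $\big(\prod_i f_i(A_i)\big)^{1/n}$.
\item Agent $i$ is \emph{$\alpha$-envy-free up to $k$ items} towards a bundle $B$ if $f_i(A_i)\ge\alpha f_i(B\setminus K)$ for some set $K$ of at most $k$ items. An allocation is \emph{EF1} if this holds with $\alpha=k=1$ for every agent and the bundle of every other agent.
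\end{enumerate}

\begin{observation}\label{obs:mms}
Every $f\in\SD$ satisfies $\mms(f)\ge\lfloor f(M)/n\rfloor$.
\end{observation}

\begin{proof}
Let $t=\lfloor f(M)/n\rfloor$. Any set of value at least $t$ has a subset of value exactly $t$, found by adding its items one at a time. By subadditivity, removing this subset lowers the value of the set by at most $t$. Starting from $M$, we can therefore remove $n$ such subsets.
\end{proof}

\section{Subadditive Dichotomous Valuations}

In this section we prove Theorem~\ref{thm:main}. Call the two chosen agents $1$ and $2$, and keep the reports of all other agents fixed. We may then regard $\mech$ as a mechanism for two agents. Set
\[
L=q^4+1,\qquad\text{so that}\qquad \epsilon<\tfrac{1}{2L}.
\]
The bound $m_0$ is chosen in Section~\ref{sec:proof} and depends only on $q$. We assume the following statement, and derive a contradiction from it.
\begin{quote}
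$(\star)$\quad If $f_1,f_2\in\SD$ satisfy $f_1(M)\ge q$ and $f_2(M)\ge q$, then $\mech(f_1,f_2)$ gives each of the two agents value at least $2$.
\end{quote}
Together with Observation~\ref{obs:mms}, the negation of $(\star)$ is the conclusion of the theorem.

\subsection{Menus Have Small Covers}

For $i\in\{1,2\}$ and a report $f\in\SD$ of the other agent, let $\menu_i(f)$ be the family of all sets $S$ such that some report of agent $i$ gives her a bundle containing $S$.

\begin{lemma}\label{lem:cover}
Let $i\in\{1,2\}$, and let $f\in\SD$ satisfy $f(M)\ge q$. Then $M$ can be colored with $q$ colors so that every monochromatic set of at least two items belongs to $\menu_i(f)$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the members of $\menu_i(f)$ and all singletons. Define $c(S)$ as the least number of members of $\mathcal F$ whose union contains $S$. Then $c(\emptyset)=0$, and $c$ is monotone and subadditive. Since singletons belong to $\mathcal F$, adding an item raises $c$ by at most $1$. Hence $c\in\SD$.

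Let agent $i$ have valuation $c$ and the other agent have valuation $f$. The bundle that agent $i$ receives belongs to $\menu_i(f)$, so its value under $c$ is at most $1$. By $(\star)$, it follows that $c(M)<q$.

Take a cover of $M$ by fewer than $q$ members of $\mathcal F$, and color each item by a member that contains it. A monochromatic set of at least two items lies inside a member that is not a singleton. That member belongs to $\menu_i(f)$, and menus are closed under taking subsets.
\end{proof}

This lemma is the only place where $(\star)$ is used.

\subsection{Chain Valuations}

A \emph{chain} is a sequence $\bT=(T_1,\dots,T_L)$ with $T_1\subseteq\dots\subseteq T_L\subseteq M$ and $|T_1|\ge 2L$. Its \emph{chain valuation} is
\[
f_{\bT}(S)=\max\Big\{\min(|S|,L),\ \max_{\ell\in[L]}\big(L+\ell-|T_\ell\setminus S|\big)\Big\}.
\]

\begin{lemma}\label{lem:chain}
For every chain $\bT$, every $a\in[L]$ and every $S\subseteq M$:
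\begin{enumerate}
\item $f_{\bT}\in\SD$ and $f_{\bT}(M)=2L\ge q$.
\item $f_{\bT}(T_a)\ge L+a$.
\item If $f_{\bT}(S)\ge L+a$, then $|T_a\setminus S|\le L-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_{\bT}(\emptyset)=0$, because $|T_\ell|\ge2L\ge L+\ell$ for every $\ell$. Adding an item raises each term of the maximum by $0$ or $1$, so $f_{\bT}$ is dichotomous. Its largest value is $f_{\bT}(M)=2L$.

For subadditivity, consider two sets $S$ and $S'$. If one of them, say $S'$, has at most $L$ items, then $f_{\bT}(S')\ge|S'|$, and \eqref{eq:lip} gives $f_{\bT}(S\cup S')\le f_{\bT}(S)+f_{\bT}(S')$. Otherwise $f_{\bT}(S)+f_{\bT}(S')\ge 2L\ge f_{\bT}(S\cup S')$. This proves item~1. For item~2, take $\ell=a$.

For item~3, note that $L+a>L$, so the value of $S$ is attained by the term of some index $\ell$. This index satisfies $|T_\ell\setminus S|\le\ell-a$, and hence $\ell\ge a$. Thus $T_a\subseteq T_\ell$ and $|T_a\setminus S|\le \ell-a\le L-1$.
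\end{proof}

For $i\in\{1,2\}$, $a\in[L]$ and $X,Y\subseteq M$, we write
\[
X\beats{i}{a}Y\qquad\text{if there is a chain $\bT$ with $T_a=Y$ and $X\in\menu_i(f_{\bT})$.}
\]
In words, agent $i$ can obtain $X$ against some opponent whose chain has $Y$ as its $a$-th set. The next lemma is the only place where truthfulness is used.

\begin{lemma}\label{lem:conflict}
If $X\beats{1}{a}Y$ and $Y\beats{2}{a}X$, then $|X\cap Y|<2L$.
\end{lemma}

\begin{proof}
By assumption there are chains $\bT$ and $\bT'$ with
\[
T_a=X,\qquad T'_a=Y,\qquad X\in\menu_1(f_{\bT'}),\qquad Y\in\menu_2(f_{\bT}).
\]
Let $A=\mech(f_{\bT},f_{\bT'})$. Agent $1$ has a report that gives her a superset of $X$, which is worth at least $L+a$ to her. Hence $(1+\epsilon)f_{\bT}(A_1)\ge L+a$. As $\epsilon f_{\bT}(A_1)\le 2L\epsilon<1$ and values are integers, we get $f_{\bT}(A_1)\ge L+a$. Lemma~\ref{lem:chain} now gives $|X\setminus A_1|\le L-1$. In the same way, $|Y\setminus A_2|\le L-1$.

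Since $A_1$ and $A_2$ are disjoint, every item of $X\cap Y$ lies in $X\setminus A_1$ or in $Y\setminus A_2$. Therefore $|X\cap Y|\le 2L-2$.
\end{proof}

\subsection{A Coloring Lemma}

This subsection is purely combinatorial. We construct finite linearly ordered sets $R_0\subset R_1\subset\dots\subset R_L$. We also use an auxiliary point $\infty$, which lies to the right of all other points and belongs to none of these sets.

Let $R_0=\emptyset$. Given $R_a$ with $a<L$, let $s_a=\max(|R_a|,2L)$. To obtain $R_{a+1}$, insert immediately to the left of each $g\in R_a\cup\{\infty\}$ a block $B_{a+1}(g)$ of $q\,s_a$ new points. Note that $|R_1|\ge 2L$, so $s_a=|R_a|$ for $a\ge1$. The numbers $s_a$ are nondecreasing.

For $0\le a<L$ and $g\in R_a\cup\{\infty\}$, let $\gap_a(g)$ be the set of points of $R_L$ that lie strictly between $g$ and its predecessor in $R_a$. If $g$ has no predecessor in $R_a$, it is the set of all points of $R_L$ to the left of $g$. For a fixed $a$, the gaps are pairwise disjoint and are disjoint from $R_a$.

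Now fix a coloring of $R_L$ with $q$ colors. The \emph{palette} $P_a(g)$ is the set of colors that appear at least $s_a$ times in $\gap_a(g)$. Palettes have three properties, for $0\le a<L$ and $g\in R_a\cup\{\infty\}$.
\begin{description}
\item[(P1)] Some color appears at least $s_a$ times in $B_{a+1}(g)$, and every such color belongs to $P_a(g)$. In particular, $P_a(g)\neq\emptyset$.
\item[(P2)] If $a\le a'<L$, then $P_{a'}(g)\subseteq P_a(g)$.
\item[(P3)] If $h\in B_{a+1}(g)$ and $a+1\le a'<L$, then $P_{a'}(h)\subseteq P_a(g)$.
\end{description}
Property (P1) holds because $B_{a+1}(g)$ is a subset of $\gap_a(g)$ with $q\,s_a$ points. Properties (P2) and (P3) hold because $s_{a'}\ge s_a$, and both $\gap_{a'}(g)$ and $\gap_{a'}(h)$ are contained in $\gap_a(g)$.

We call a level $a\in[L-1]$ \emph{good} for the coloring if there is a color $\gamma\in P_a(\infty)$ and there are $2L$ points $h\in R_a$, each of which has color $\gamma$ and satisfies $\gamma\in P_a(h)$. So at a good level, a single color appears on $2L$ points of $R_a$, is abundant immediately to the left of each of these points, and is abundant to the right of all of $R_a$.

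\begin{lemma}\label{lem:window}
Let $w\ge1$ and $a_0\ge0$ be integers with $a_0+q^2w\le L-1$. For every coloring of $R_L$ with $q$ colors, the levels $a_0+1,\dots,a_0+q^2w$ include $w$ consecutive good levels.
\end{lemma}

\begin{proof}
Consider the $q+1$ palettes $P_{a_0+tqw}(\infty)$ for $t=0,\dots,q$. They are nonempty and nested, and there are only $q$ colors, so two consecutive ones are equal. By (P2), there are therefore a level $b$ and a set $P$ of colors with $a_0\le b\le b+qw\le a_0+q^2w$ and
\begin{equation}\label{eq:stable}
P_a(\infty)=P\qquad\text{for all } a\in\{b,\dots,b+qw\}.
\end{equation}

Let $b_t=b+tw$ for $t=0,\dots,q$. We search for good levels in at most $q$ rounds. At the start of round $t$ we hold a point $g_t\in R_{b_t}\cup\{\infty\}$ such that
\[
P_{b_t}(g_t)\subseteq P\qquad\text{and}\qquad |P_{b_t}(g_t)|\le q-t .
\]
For $t=0$ we take $g_0=\infty$.

In round $t<q$, use (P1) to choose a color $\gamma\in P_{b_t}(g_t)$ that appears at least $s_{b_t}\ge 2L$ times in the block $B_{b_t+1}(g_t)$. Let $D$ be the set of points of color $\gamma$ in this block. There are two cases.
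\begin{itemize}
\item Every $h\in D$ satisfies $\gamma\in P_{b_t+w}(h)$. Let $a\in\{b_t+1,\dots,b_t+w\}$. Then $D\subseteq R_a$, and (P2) gives $\gamma\in P_a(h)$ for all $h\in D$. Moreover, $\gamma\in P=P_a(\infty)$ by \eqref{eq:stable}. So these $w$ levels are all good, and we are done.
\item Some $h\in D$ satisfies $\gamma\notin P_{b_t+w}(h)$. Let $g_{t+1}=h$. By (P3) we have $P_{b_{t+1}}(g_{t+1})\subseteq P_{b_t}(g_t)\setminus\{\gamma\}$, and we proceed to round $t+1$.
\end{itemize}
If the second case occurred in all $q$ rounds, the palette $P_{b_q}(g_q)$ would be empty. As $b_q\le L-1$, this would contradict (P1).
\end{proof}

\begin{lemma}\label{lem:common}
For any two colorings of $R_L$ with $q$ colors, some level is good for both.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:window} to the first coloring with $a_0=0$ and $w=q^2$. This is allowed because $q^4=L-1$, and it gives $q^2$ consecutive levels that are good for the first coloring. Then apply the lemma to the second coloring, on these $q^2$ levels, with $w=1$.
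\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Two pairs of sets of items $(X,Y)$ and $(X',Y')$ have the same \emph{order type} if there is an increasing bijection from $X\cup Y$ to $X'\cup Y'$ that maps $X$ onto $X'$ and $Y$ onto $Y'$. We record an order type as a word, by scanning $X\cup Y$ from left to right. We write $\mathsf x$ for an item in $X$ only, $\mathsf y$ for an item in $Y$ only, and $\mathsf b$ for an item in both.

We use the finite Ramsey theorem~\cite{Ramsey}. It states that for all $t,c,N$ there is $N'$ such that, whenever the $t$-element subsets of a set of size $N'$ are given labels from a list of $c$ labels, there is a subset of size $N$ all of whose $t$-element subsets have the same label. Let $r=|R_L|$, which depends only on $q$.

\begin{lemma}\label{lem:ramsey}
There is $m_0$, depending only on $q$, such that if $m\ge m_0$ then some set $W\subseteq M$ of $r$ items has the following property. For $a\in[L]$ and nonempty $X,Y\subseteq W$, whether $X\beats{1}{a}Y$ holds depends only on $a$ and on the order type of $(X,Y)$.
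\end{lemma}

\begin{proof}
Let $t\in[r]$. For a set $Z=\{z_1<\dots<z_t\}\subseteq M$ and $I\subseteq[t]$, write $Z_I=\{z_j: j\in I\}$. Label $Z$ by the set of all triples $(a,I,J)$ with $Z_I\beats{1}{a}Z_J$. There are at most $2^{L4^t}$ labels, a bound that does not depend on $m$, $n$ or the mechanism.

Apply Ramsey's theorem for $t=1,\dots,r$ in turn, each time inside the set obtained from the previous application. If $m$ is large enough, we end with a set $W$ of $r$ items in which any two nonempty subsets of equal size have the same label. Now suppose that $(X,Y)$ and $(X',Y')$ are pairs in $W$ with the same order type. Then $X\cup Y$ and $X'\cup Y'$ have the same label, and the two pairs are described by the same index sets $I,J$. The claim follows.
\end{proof}

Fix such a set $W$. We now find two overlapping sets that violate Lemma~\ref{lem:conflict}.

\paragraph{Two chains.} Let $\varphi:R_L\to W$ be the increasing bijection, and let $\varphi':R_L\to W$ be the decreasing bijection. Define the chains $\bT$ and $\bT'$ by $T_\ell=\varphi(R_\ell)$ and $T'_\ell=\varphi'(R_\ell)$.

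Let $\chi$ be the coloring of $M$ that Lemma~\ref{lem:cover} gives for $\menu_2(f_{\bT})$, and let $\chi'$ be the coloring that it gives for $\menu_1(f_{\bT'})$. By Lemma~\ref{lem:common}, some level $a$ is good for both of the colorings $\chi\circ\varphi$ and $\chi'\circ\varphi'$ of $R_L$. Write $s=|R_a|=s_a$ and $p=2L$. Translated to $W$, goodness says the following.
\begin{enumerate}
\item[(i)] There are a color $\gamma$ and items $d_1<\dots<d_p$ of $T_a$ that have color $\gamma$ under $\chi$. For each $t$, at least $s$ items of $W$ of this color lie to the \emph{left} of $d_t$ and to the right of all smaller items of $T_a$. At least $s$ items of $W$ of this color lie to the \emph{right} of all of $T_a$.
\item[(ii)] There are a color $\gamma'$ and items $d'_1<\dots<d'_p$ of $T'_a$ that have color $\gamma'$ under $\chi'$. For each $t$, at least $s$ items of $W$ of this color lie to the \emph{right} of $d'_t$ and to the left of all larger items of $T'_a$. At least $s$ items of $W$ of this color lie to the \emph{left} of all of $T'_a$.
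\end{enumerate}

\paragraph{One order type.} The items $d_1,\dots,d_p$ cut the rest of $T_a$ into $p+1$ runs, some of which may be empty. Let their sizes, from left to right, be $x_0,\dots,x_p$. Likewise, let $y_0,\dots,y_p$ be the sizes of the runs into which $d'_1,\dots,d'_p$ cut the rest of $T'_a$. All of these sizes are at most $s$. Consider the word
\begin{equation}\label{eq:word}
\mathsf x^{x_0}\,\mathsf y^{y_0}\ \mathsf b\ \mathsf x^{x_1}\,\mathsf y^{y_1}\ \mathsf b\ \cdots\ \mathsf b\ \mathsf x^{x_p}\,\mathsf y^{y_p},
\end{equation}
which contains $p$ letters $\mathsf b$. We realize this order type twice inside $W$.

For the first realization, let $X=T_a$. Using (i), let $Y$ consist of the following items, all of color $\gamma$ under $\chi$:
\begin{itemize}
\item the items $d_1,\dots,d_p$;
\item for each $t\in[p]$, $y_{t-1}$ items from the gap of $T_a$ immediately to the left of $d_t$;
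\item $y_p$ items to the right of all of $T_a$.
\end{itemize}
The order type of $(X,Y)$ is \eqref{eq:word}. The set $Y$ is monochromatic under $\chi$ and has at least two items, so $Y\in\menu_2(f_{\bT})$. Hence $Y\beats{2}{a}X$.

For the second realization, let $Y'=T'_a$. Using (ii), let $X'$ consist of the following items, all of color $\gamma'$ under $\chi'$:
\begin{itemize}
\item the items $d'_1,\dots,d'_p$;
\item for each $t\in[p]$, $x_t$ items from the gap of $T'_a$ immediately to the right of $d'_t$;
\item $x_0$ items to the left of all of $T'_a$.
\end{itemize}
The order type of $(X',Y')$ is again \eqref{eq:word}. The set $X'$ is monochromatic under $\chi'$ and has at least two items, so $X'\in\menu_1(f_{\bT'})$. Hence $X'\beats{1}{a}Y'$.

\paragraph{The contradiction.} The pairs $(X,Y)$ and $(X',Y')$ lie in $W$ and have the same order type. By Lemma~\ref{lem:ramsey}, $X'\beats{1}{a}Y'$ implies $X\beats{1}{a}Y$. We also have $Y\beats{2}{a}X$ and $|X\cap Y|=p=2L$. This contradicts Lemma~\ref{lem:conflict}. So $(\star)$ is false, which proves Theorem~\ref{thm:main}. \qed

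\medskip
The proofs of Corollary~\ref{cor:main} and Proposition~\ref{pro:tight} appear in Appendix~\ref{app:missing}.

\section{XOS Valuations}

As in the XOS example of~\cite{BEF}, we give an agent a private alternative that is slightly worse than a contested set. The mechanism can send her to this alternative only at the price of truthfulness.

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Suppose that such a mechanism exists. Choose disjoint sets $T,J_1,J_2$ with $|T|=q$ and $|J_1|=|J_2|=q-1$. Define
\[
g(S)=|S\cap T|,\qquad f_i(S)=\max\big(|S\cap T|,\ |S\cap J_i|\big)\quad\text{for } i=1,2 .
\]
These valuations are XOS and dichotomous. Under each of them the largest value is $q$, and it is attained exactly by the supersets of $T$. All agents other than $1$ and $2$ value every set at $0$.

Consider the profile $(f_1,g)$. In every outcome, agent $2$ has positive value and so holds an item of $T$. Agent $1$ therefore has value at most $q-1$. The allocation $(J_1,T)$ gives the two agents the values $q-1$ and $q$, so by Pareto optimality agent $2$ has value $q$. Thus she receives all of $T$ with probability $1$.

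Now consider the profile $(f_1,f_2)$. Agent $2$ can secure value $q$ by reporting $g$. By truthfulness her expected value is $q$, so she receives all of $T$ with probability $1$. By the symmetric argument, agent $1$ also receives all of $T$ with probability $1$ at this profile. This is impossible.
\end{proof}

By Observation~\ref{obs:mms}, the agent who gets value $0$ has maximin share at least $\lfloor q/n\rfloor$. Hence, for XOS dichotomous valuations and $m\ge 3n-2$, a truthful mechanism that guarantees any positive fraction of the maximin share must sometimes output an allocation that is not Pareto optimal.

\appendix

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Choose an integer
\[
q>\max\Big\{\,n\big(k+\tfrac1\alpha+2\big),\ \ 16\,\alpha^{-n}\Big\},
\]
and note that $q>2n$. Let every agent other than $1$ and $2$ have the valuation $S\mapsto\min(|S|,1)$. Theorem~\ref{thm:main} gives valuations $f_1,f_2$ with $f_1(M),f_2(M)\ge q$ under which the output $A$ of the mechanism gives one of the two agents value at most $1$. Say that $f_1(A_1)\le1$. We show that $A$ violates all three properties.

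\emph{Maximin share.} By Observation~\ref{obs:mms}, $\mms(f_1)\ge\lfloor q/n\rfloor>1/\alpha$. Hence $f_1(A_1)<\alpha\cdot\mms(f_1)$.

\emph{NSW.} The product of the values of the agents under $A$ is at most $f_2(M)$. For comparison, give one item to each of the other $n-2$ agents, and let $M'$ be the set of remaining items. By \eqref{eq:lip}, $f_i(M')\ge f_i(M)-(n-2)$ for $i=1,2$.

Lipton et al.~\cite{LMMS} proved that for monotone valuations there is always an EF1 allocation of all the items. Let $(B_1,B_2)$ be such an allocation of $M'$ between agents $1$ and $2$. By EF1 and \eqref{eq:lip}, agent $i$ values the bundle of the other agent at most at $f_i(B_i)+1$. Subadditivity then gives $f_i(M')\le 2f_i(B_i)+1$, and so
\[
f_i(B_i)\ \ge\ \frac{f_i(M)-n+1}{2}\ \ge\ \frac{f_i(M)}{4}.
\]
The product of the values in this allocation is at least $q\,f_2(M)/16$. Hence the NSW of $A$ is at most a $(16/q)^{1/n}$-fraction of the maximum, which is less than $\alpha$.

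\emph{Envy.} Suppose that agent $1$ is $\alpha$-envy-free up to $k$ items towards each of the $n-1$ other bundles and towards the set of unallocated items. By \eqref{eq:lip}, she values each of these $n$ sets at most at $k+1/\alpha$. Subadditivity gives $f_1(M)\le 1+n(k+1/\alpha)<q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tight}]
Let agent $n$ be the designated agent. For $i=1,\dots,n-1$ in turn, give agent $i$ the first remaining item $e$ with $f_i(\{e\})=1$, if there is one. Give all remaining items to agent $n$.

The report of agent $n$ is not used. An agent $i<n$ receives at most one item, from a set of items that she does not influence, and a truthful report gives her value $1$ whenever this set contains an item of value $1$. So the mechanism is truthful.

Suppose that $\mms(f_i)\ge1$ for some $i<n$. By subadditivity, each of the $n$ bundles in her maximin partition contains an item of value $1$. At most $n-2$ items are taken before her turn, so she receives value $1$. Finally, at most $n-1$ items are taken before agent $n$ is served. She therefore receives an entire bundle of her maximin partition.
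\end{proof}

\end{document}
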